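# The Tutte Polynomial over Finite Fields: Can Cancellation Replace Interpolation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over the complex numbers, the complexity of evaluating the Tutte polynomial at a fixed point is known for general and for planar graphs. The hardness proofs use interpolation, which is unavailable over a finite field and which inflates planar instances. We replace it by cancellation, following the fault-tolerant inclusion-exclusion of Bannach, Demaine, Gomez, and Hecher. We obtain a *complete dichotomy over every finite field*, for general and for planar graphs. For general graphs, the complex classification survives with exactly one change: in characteristic two, the whole line $y=1$ is easy.

Our gadgets have constant size, which also has consequences in characteristic zero. Under the randomized exponential time hypothesis, the known $2^{O(\sqrt n)}$ algorithm for planar graphs is optimal at *every* hard algebraic point. The corresponding lower bound holds for the Jones polynomial.

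*Index Terms:* Tutte polynomial, modular counting, dichotomy, planar graphs, subtraction, fine-grained counting complexity

## I. Introduction

The function problem $\mathrm{Tutte}(x,y)$ asks, given a graph $G=(V,E)$, for the value

$$T(G;x,y)=\sum_{A\subseteq E}(x-1)^{r(E)-r(A)}(y-1)^{\nu(A)}.$$

Here $r(A)$ is $|V|$ minus the number of components of $(V,A)$, and $\nu(A)=|A|-r(A)$. Suitable points count forests, colorings, flows, and acyclic orientations. Throughout, we write

$$q=(x-1)(y-1).$$

Over any field, we call a point *special* if it is one of

$$(1,1),\ (-1,-1),\ (0,-1),\ (-1,0),\ (i,-i),\ (j,j^2),$$

where $i$ is any root of $i^2+1$ and $j$ is any root of $j^2+j+1$.

**Theorem 1** (Jaeger, Vertigan, and Welsh [15]; Vertigan [23]). *Let $x,y\in\mathbb C$ be algebraic. Then $\mathrm{Tutte}(x,y)$ is in FP if $q=1$ or $(x,y)$ is special, and is #P-hard otherwise. On planar graphs, exactly the points with $q=2$ become easy in addition.*

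The hardness proofs replace edges by ever larger gadgets until there are enough distinct evaluations to interpolate. This causes two difficulties.

**What remains of the dichotomy without interpolation?** First, a fixed finite field does not have enough elements. Annan [2] and Goodall [11] studied the Tutte polynomial modulo a prime and obtained partial classifications. To our knowledge, the classification for all primes has remained open, as have its versions for extension fields and for planar graphs.

Second, growing gadgets weaken running time lower bounds. For general graphs this has been overcome [4], [7], [9]. Planar graphs with $n$ vertices admit a $2^{O(\sqrt n)}$ algorithm [20]. A matching lower bound is standard at the point that counts 3-colorings, but we know of none that covers all hard points.

We resolve both questions, the second under the randomized exponential time hypothesis.

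### A. Contribution I: Reducing #SAT to One or Two Evaluations

Let $\#(\varphi)$ be the number of models of a formula $\varphi$.

**Lemma 2 (Main Lemma).** *Fix a finite field $K$ and a non-special point $(x,y)\in K^2$. Given a 3-CNF $\varphi$ with $m$ clauses, one can compute in polynomial time:*

*(A) if $q\notin\{1,2\}$, a simple planar graph $G$ with $O(m^2)$ edges and $\gamma\in K$ such that*
$$\#(\varphi)=\gamma\,T(G;x,y)\quad\text{in }K;$$

*(B) if $q=2$ and $y\ne1$, simple graphs $G_0,G_1$ with $O(m)$ edges and $\gamma_0,\gamma_1\in K$ such that*
$$\#(\varphi)=\gamma_0T(G_0;x,y)-\gamma_1T(G_1;x,y)\quad\text{in }K.$$

### B. Contribution II: A Dichotomy over Every Finite Field

The class $\#_p\mathrm P$ consists of the #P functions reduced modulo $p$. Completeness refers to polynomial-time Turing reductions.

**Theorem 3 (Dichotomy).** *Let $K$ be a finite field of characteristic $p$ and let $(x,y)\in K^2$.*

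1. *$\mathrm{Tutte}(x,y)$ is in FP if $q=1$, if $(x,y)$ is special, or if $p=2$ and $y=1$. Otherwise it is $\#_p\mathrm P$-complete.*
2. *On planar graphs, it is in FP if $q\in\{1,2\}$ or $(x,y)$ is special. Otherwise it is $\#_p\mathrm P$-complete.*

*Hardness holds for simple graphs.*

**Corollary 4.** *Modulo a prime $p$, counting forests is in FP for $p=2$, and counting acyclic orientations is in FP for $p\in\{2,3\}$. For all other primes, the respective problem is $\#_p\mathrm P$-complete, even on planar graphs.*

*Proof.* Forests are counted at $(2,1)$, which has $q=0$ and is non-special for odd $p$. Acyclic orientations are counted at $(2,0)$, which has $q=-1$. This gives $q=1$ for $p=2$ and the special point $(-1,0)$ for $p=3$. For $p\ge5$, the point is non-special and $q\notin\{1,2\}$. ∎

### C. Contribution III: Tight Lower Bounds for Planar Graphs

The *randomized exponential time hypothesis* (rETH) states that, for some $c>0$, no bounded-error algorithm decides 3-SAT on $N$ variables in time $O(2^{cN})$.

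**Theorem 5 (rETH LB).** *Let $(x,y)\in\mathbb C^2$ be a non-special algebraic point with $q\notin\{1,2\}$. Under rETH, $T(G;x,y)$ cannot be computed in time $2^{o(\sqrt n)}$ on simple planar graphs with $n$ vertices.*

Together with Theorem 1 and [20], this shows that under rETH each algebraic point takes either polynomial time or time $2^{\Theta(\sqrt n)}$ on planar graphs.

**Corollary 6.** *Let $t\neq0$ be algebraic with $t^4\ne1$ and $t^6\neq1$, and fix a square root of $t$. Under rETH, the Jones polynomial of an alternating link diagram with $c$ crossings cannot be evaluated at $t$ in time $2^{o(\sqrt c)}$.*

*Proof.* A connected plane graph with $c$ edges defines an alternating diagram with $c$ crossings. Its Jones polynomial is $T(G;-t,-1/t)$, up to an efficiently computable sign and power of $\sqrt t$ [22]. Here $q=2+t+1/t$, and the point is excluded from Theorem 5 exactly if $t^4=1$ or $t^6=1$. Finally, $T$ is multiplicative over components. ∎

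### D. Structure of the Paper

Section II outlines the techniques and Section III fixes notation. Section IV proves the Main Lemma, with two calculations deferred to the appendix. Sections V and VI derive Contributions II and III. Related work and open questions follow in Sections VII and VIII.

## II. Overview of Used Techniques

Our starting point is the reduction of Bannach, Demaine, Gomez, and Hecher [3] from #SAT to two calls of #2SAT. They first express inclusion-exclusion by binary constraints and variables of weight $-1$. Their target formulas cannot enforce the intended behavior, so they admit unwanted *rogue models* and arrange for these to cancel. We use their encoding directly and apply their cancellation principle in two forms.

**Cancellation between two calls.** For $q=2$, the Tutte polynomial is an Ising partition function. Every assignment has nonzero weight, so none can be forbidden. As in [3], we run a parity bit past all constraints and subtract the instance that ends odd from the one that ends even. At a violated constraint, keeping and flipping the parity have equal weight. Flipping all later bits then matches the rogue assignments of the two instances.

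**Cancellation inside one planar call.** The parity chain is not planar, so for $q\notin\{1,2\}$ we cancel locally. We need to pass a bit between two pairs of vertices without connecting them. Our *wire* gadget has many rogue edge sets that do connect the pairs, but their weights sum to zero. The weight that survives is a multiple of $(q-1)(q-2)$, which accounts for the two easy hyperbolas of the planar case.

**Where do the signs come from?** The wire needs specific edge weights, such as $-1$. We show that series and parallel compositions generate all weights of a subfield, unless the point is special or $q\in\{1,2\}$. As the field is fixed, each weight costs a constant number of edges.

**Example 7.** When counting forests modulo 3, a double edge has weight $2=-1$. The wire then consists of twelve double edges and two single edges. For each connectivity pattern that links its two ends, the number of forests with this pattern is divisible by 3.

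## III. Preliminaries

Graphs may have loops and parallel edges unless stated otherwise. We put $0^0=1$ and $\kappa=q-1$. Hidden constants may depend on $K$, $x$, and $y$.

### A. Formulas and Signed Systems

We assume that every variable of a formula occurs in it. A *signed system* $\Psi$ consists of Boolean variables, some of which are marked as *signed*, and constraints $s\to t$ and $s\neq t$ on pairs of distinct variables. Its *value* is

$$\operatorname{val}(\Psi)=\sum_{\sigma\models\Psi}(-1)^{\text{number of signed variables true in }\sigma}.$$

It is *planar* if the graph with one edge per constraint is planar.

**Lemma 8.** *A 3-CNF $\varphi$ with $m$ clauses can be converted in polynomial time into a signed system of size $O(m)$, and into a planar signed system of size $O(m^2)$, both of value $\#(\varphi)$.*

*Proof.* We use the encoding of [3]. For each clause $c$, add a signed variable $d_c$. For each literal $\neg v\in c$, add $d_c\to v$. For each literal $v\in c$, add a fresh variable $v_c$ and the constraints $v_c\ne v$ and $d_c\to v_c$.

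Fix the original variables. The $v_c$ are then determined, and $d_c$ may be true exactly if $c$ is false. Summing over $d_c$ therefore gives $1$ if $c$ is true and $0$ otherwise.

The constraint graph is a subdivision of the incidence graph of $\varphi$. For the planar version, first apply the crossover construction of Lichtenstein [18], which is parsimonious [13]. It yields a CNF of size $O(m^2)$ with a planar incidence graph and the same number of models. ∎

### B. Networks and Signatures

For a finite set $U$, let $\mathcal P(U)$ be the $K$-vector space whose basis is the set of partitions of $U$. Let $\rho(\pi)$ be $|U|$ minus the number of blocks of $\pi$. The rule

$$\pi\cdot\pi'=q^{\rho(\pi)+\rho(\pi')-\rho(\pi\vee\pi')}\,(\pi\vee\pi')$$

makes $\mathcal P(U)$ a commutative algebra, where $\vee$ is the join. Write $[ab]$ and $[abc]$ for the partitions with a single nontrivial block, and set $[aa]=q$. For instance, $[ab]^2=q[ab]$ and $[ab][bc]=[abc]$. For an edge set $A$, the product $\prod_{ab\in A}[ab]$ is $q^{\nu(A)}$ times the partition into components.

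The linear map $\partial_v$ *forgets* $v$ by deleting it from its block. If $v$ is a singleton throughout $g$, then $\partial_v(fg)=g\,\partial_vf$.

A *network* is a graph in which each edge $ab$ carries a *factor* $\alpha+\beta[ab]$. Its *signature* on a set of terminals is obtained by multiplying all factors and forgetting all non-terminals. Gluing networks along terminals thus multiplies their signatures. Forgetting all vertices gives a scalar $Z$.

An edge has *weight* $w$ if its factor is $1+w[ab]$. If $x\neq1$ and all edges have weight $w_0=1/(x-1)$, then

$$T(G;x,y)=(x-1)^{r(E)}\sum_{A\subseteq E}q^{\nu(A)}w_0^{|A|}=(x-1)^{r(E)}Z.\tag{1}$$

We abbreviate $u_{ab}=[ab]-1$, which satisfies

$$u_{ab}^2=\kappa+(\kappa-1)u_{ab}.\tag{2}$$

## IV. Ingredients of the Main Lemma

### A. Subtracting Two Calls on the Ising Hyperbola

**Lemma 9.** *Let $(x,y)$ be non-special with $q=2$ and $y\ne1$. Given a signed system $\Psi$, one can compute in polynomial time graphs $G_0,G_1$ of linear size and $\gamma_0,\gamma_1\in K$ with $\operatorname{val}(\Psi)=\gamma_0T(G_0;x,y)-\gamma_1T(G_1;x,y)$.*

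*Proof.* We have $x=1+2/(y-1)$, so each of $y=0$, $y=-1$, and $y^2=-1$ gives a special point. Hence $z=y^2$ satisfies $z\neq0$ and $z^2\ne1$.

*Quadratic sums.* For a connected graph with a vertex $o$, expanding $y=1+(y-1)$ on every monochromatic edge gives

$$\sum_{\substack{\sigma:V\to\{0,1\}\\ \sigma_o=0}}y^{\#\text{monochromatic edges}}=\sum_{A\subseteq E}(y-1)^{|A|}2^{r(E)-r(A)}=(y-1)^{|V|-1}T(G;x,y).\tag{3}$$

On the left, an edge $st$ contributes $y^{1-\sigma_s-\sigma_t}z^{\sigma_s\sigma_t}$, and an edge $so$ contributes $y^{1-\sigma_s}$. Exponents matter only modulo $|K|-1$.

Let $Q$ be an integer polynomial of degree at most two in Boolean variables. Realize its cross terms by parallel edges. Then correct its linear terms by joining each variable to $o$ with between $1$ and $|K|-1$ edges. By (3), one evaluation of $T$ yields $\sum_\sigma z^{Q(\sigma)}$, up to a known nonzero factor. The graph has size linear in the number of variables and terms of $Q$.

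*The parity chain.* A *link* is a pair $(A,B)$ of integer affine forms in the variables of $\Psi$. Given $\ell$ links, introduce parity bits $s_0,\dots,s_\ell$ with $s_0=0$. For the $k$-th link, put $\lambda=z^A$, $\mu=z^B$, $s=s_{k-1}$, and $s'=s_k$, and assign the weight

$$(1+\lambda z^{s+s'-1})(1+\lambda z^{1-s-s'})(1+\mu z^{s-s'})(1+\mu z^{s'-s}).$$

For $b\in\{0,1\}$, let $Z_b$ be the sum of the product of all link weights, over all assignments with $s_\ell=b$. Each factor above has the form $1+z^C=\sum_{h\in\{0,1\}}z^{hC}$ with $C$ affine. Thus $Z_b$ is a quadratic sum and costs one evaluation.

The weight of a link depends on the parity bits only through whether $s=s'$. Its two values are

$$\mathrm{keep}=(1+\lambda z)(1+\lambda/z)(1+\mu)^2,\qquad \mathrm{flip}=(1+\lambda)^2(1+\mu z)(1+\mu/z).$$

Let $\eta=(z-1)^2/z\ne0$. From $(1+\lambda z)(1+\lambda/z)=(1+\lambda)^2+\eta\lambda$ we get

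$$\mathrm{keep}-\mathrm{flip}=\eta(\lambda-\mu)(1-\lambda\mu).\tag{4}$$

Since $s_\ell$ is the parity of the number of flips,

$$Z_0-Z_1=\sum_\sigma\prod_{k=1}^{\ell}(\mathrm{keep}_k-\mathrm{flip}_k),$$

where $\sigma$ ranges over all assignments to the variables of $\Psi$.

*Choosing the links.* Write each constraint as one or two binary clauses. For a clause, let $A\in\{0,1,2\}$ be its number of true literals and let $B=0$. Then (4) equals $-\eta(z^A-1)^2$, which vanishes exactly if the clause is false. Repeating this link $|K|-1$ times gives the indicator function of the clause.

For a signed variable $v$, use the link $(v,1-v)$. Then (4) equals $(-1)^v\eta(1-z)^2$. Hence $Z_0-Z_1$ is $\operatorname{val}(\Psi)$ times a known power of $\eta(1-z)^2\neq0$. ∎

### B. Generating Edge Weights

**Lemma 10 (Weights).** *Let $(x,y)$ be non-special with $x\ne1$ and $q\notin\{1,2\}$. There is a subfield $F\subseteq K$ containing $q$ with the following property. Every factor $\alpha+\beta[ab]$ with $\alpha\in F$ and $\beta\in F^*$ is a nonzero multiple of the signature of a series-parallel network whose edges all have weight $w_0$.*

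The proof is in Appendix A.

### C. A Wire Whose Rogue Edge Sets Cancel

The network $\Delta(a,a',b)$ has one inner vertex $h$, which is joined to $a$, $a'$, and $b$ by edges of weight $-1$. It also has an edge $aa'$ with factor $q-2-[aa']$. Its signature is

$$\bigl(-2+[aa']+[ab]+[a'b]-[aa'b]\bigr)\bigl(q-2-[aa']\bigr)=(q-2)(u_{ab}+u_{a'b}).\tag{5}$$

The *wire* has vertices $a_0,a_1,a_2,a_3$ on an upper line and $b_1,b_2,b_3$ on a lower line. It consists of

- the networks $\Delta(a_{k-1},a_k,b_k)$ for $k=1,2,3$, and
- the edges $b_kb_{k+1}$ with factor $[b_kb_{k+1}]-\kappa$ for $k=1,2$.

Its terminals are $a_0,b_1,a_3,b_3$. It can be drawn without crossings in a quadrilateral whose opposite sides are its *ends* $a_0b_1$ and $a_3b_3$.

**Lemma 11 (Wire).** *The signature of the wire is*
$$-(q-1)(q-2)^4\,(u_{a_0b_1}+u_{a_3b_3}).$$

In particular, every partition that connects the two ends has coefficient zero. The proof is in Appendix B.

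### D. Reducing to Planar Graphs

**Lemma 12.** *Under the assumptions of Lemma 10, given a planar signed system $\Psi$, one can compute in polynomial time a planar graph $G$ of linear size and $\gamma\in K$ with $\operatorname{val}(\Psi)=\gamma\,T(G;x,y)$.*

*Proof.* *Variables.* Replace a variable that occurs in $d$ constraints by a small polygon with vertices $v_0,\dots,v_d$. Its $d+1$ *sides* are the cyclically consecutive pairs of vertices, and they carry no edges yet. Let $u_0,\dots,u_d$ be the elements $u_{ab}$ of these sides.

A proper subset of the sides is acyclic, whereas all sides together form one cycle. So a product of the elements $[ab]$ over a set of sides becomes $1$ when all vertices are forgotten, except that the full product becomes $q=1+\kappa$. By inclusion-exclusion,

$$\partial_{v_0}\cdots\partial_{v_d}\prod_{k\in I}u_k=\begin{cases}1&\text{if }I=\emptyset,\\ \kappa&\text{if }I=\{0,\dots,d\},\\0&\text{otherwise.}\end{cases}\tag{6}$$

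*Constraints.* Following the planar embedding, assign one side of the polygon to each incident constraint. One side is left spare. For a constraint on $s$ and $t$, glue the ends of a wire to the two assigned sides. Let $u$ and $u'$ be the elements of these sides at $s$ and $t$, respectively. We omit the nonzero constant of Lemma 11.

- For $s\neq t$, use the wire alone. Its signature is $u+u'$, in which $u^ku'^l$ has coefficient $1$ if $k\neq l$ and $0$ otherwise.
- For $t\to s$, add an edge with factor $u$ along the side at $s$. By (2), the signature becomes $\kappa+(\kappa-1)u+uu'$. The coefficient of $u^ku'^l$ is $0$ if $l>k$, and otherwise it is
$$\kappa\Bigl(\frac{\kappa-1}{\kappa}\Bigr)^{k}(\kappa-1)^{-l}.$$

*Signs.* Suppose that $s$ is the conclusion of $\mathrm{in}(s)$ implications and the premise of $\mathrm{out}(s)$ implications. Put

$$\omega_s=\pm\Bigl(\frac{\kappa}{\kappa-1}\Bigr)^{\mathrm{in}(s)}(\kappa-1)^{\mathrm{out}(s)},$$

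with the minus sign exactly if $s$ is signed. On the spare side of $s$, place an edge with factor $1+(\omega_s/\kappa)u$.

*Correctness.* Expand the product of these signatures by choosing an exponent $0$ or $1$ for each side. The polygons are vertex-disjoint, so (6) applies to each of them separately. A term survives only if each polygon has the same exponent on all its sides. Such terms correspond to assignments of $\Psi$.

Assignments that violate a constraint have coefficient zero. In any other assignment, each true variable $s$ receives $\kappa\cdot\omega_s/\kappa=\omega_s$ from its polygon and spare side. This cancels the assignment-dependent factors of the implications and leaves the sign. Hence $Z$ is a known nonzero multiple of $\operatorname{val}(\Psi)$.

All factors used have the form required by Lemma 10. Replace each by its series-parallel network. This preserves planarity, increases the size by a constant factor, and multiplies $Z$ by a known nonzero scalar. Now apply (1). ∎

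*Proof of Lemma 2.* Part (B) follows from Lemmas 8 and 9. For $x\ne1$, part (A) follows from Lemmas 8 and 12. If $x=1$, then $y\neq1$. We apply the construction at the non-special point $(y,1)$ and pass to the planar dual, using $T(G;y,1)=T(G^*;1,y)$.

It remains to make the graphs simple. Let $G^{(k)}$ arise from $G$ by replacing each edge with a path of $k$ edges, and let $\tau=1+x+\dots+x^{k-1}$. For $\tau\neq0$, the stretching identity [15] reads

$$T(G^{(k)};x,y)=\tau^{\nu(E)}\,T\bigl(G;x^k,(y+\tau-1)/\tau\bigr).$$

Choose $k=|K|^2$ if $x\ne1$, and $k=p+1$ if $x=1$, where $p$ is the characteristic. Then $\tau=1$ and $x^k=x$, so the value is unchanged. Since $k\geq3$, the graph $G^{(k)}$ is simple. ∎

## V. New Dichotomies over Finite Fields

We first treat the easy line that has no counterpart over $\mathbb C$. The auxiliary graph is Kasteleyn's construction for the Ising model [16].

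**Lemma 13.** *In characteristic two, $\mathrm{Tutte}(x,1)$ is in FP for every $x\neq1$.*

*Proof.* Call an edge set *even* if all degrees in it are even. A set $A$ has $2^{\nu(A)}$ even subsets. Since $q=0=2$ and $1+w_0=xw_0$, equation (1) gives

$$T(G;x,1)=(x-1)^{r(E)}\sum_{C\text{ even}}\ \sum_{A\supseteq C}w_0^{|A|}=(x-1)^{r(E)-|E|}\sum_{C\text{ even}}x^{|E\setminus C|}.$$

Build a weighted graph whose vertices are the half-edges of $G$. Join the two halves of each edge with weight $x$, and join any two half-edges at a common vertex with weight $1$. Parallel weights are added.

A perfect matching uses the first kind of connection for some set $E\setminus C$. It then pairs up the halves of $C$ at each vertex. This requires $C$ to be even, and in that case the number of pairings is a product of odd numbers. So the last sum equals the total weight of all perfect matchings. In characteristic two, this is the Pfaffian of the weighted adjacency matrix, which is the unique square root of its determinant. ∎

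*Proof of Theorem 3.* *Easy cases.* If $q=1$, then (1) gives $T=x^{|E|}(x-1)^{r(E)-|E|}$. A special point of $K^2$ is the image of a complex special point under a ring homomorphism from $\mathbb Z$, $\mathbb Z[i]$, or $\mathbb Z[j]$. We evaluate there by Theorem 1 and apply the homomorphism. Together with Lemma 13, this also covers the line $y=1$ for $p=2$.

For planar graphs, it remains to consider $q=2$. If $y=1$, then $p=2$, and we are done. Otherwise, apply (3) to each component. Its left side is an integer polynomial in $y$ that is computable in polynomial time on planar graphs [10], [16].

*Hard cases.* A remaining point is non-special and has either $q\notin\{1,2\}$, or $q=2$ and $y\ne1$. In the planar case only the first alternative remains. Lemma 2 then reduces the $\#_p\mathrm P$-complete problem #3SAT modulo $p$ to $\mathrm{Tutte}(x,y)$.

*Membership.* The number of edge sets of a given rank and size is a #P function. The residues of these numbers modulo $p$ determine $T(G;x,y)$. ∎

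## VI. New Lower Bounds for Planar Graphs

*Proof of Theorem 5.* Write $\mathbb Q(x,y)=\mathbb Q(\theta)$ with $\theta$ an algebraic integer. Values are represented by their rational coordinates in the power basis of $\theta$. Choose a positive integer $d$ such that $x$ and $y$ lie in $\mathcal O=\mathbb Z[1/d][\theta]$.

The hypotheses on $(x,y)$ are witnessed by finitely many nonzero elements of $\mathcal O$. These are $q-1$, $q-2$, and, for each of the six types of special point, the value of one defining equation that fails. Choose a prime $p\nmid d$ that divides none of their norms, and a maximal ideal of $\mathcal O$ containing $p$. The quotient is a finite field $K$. The image of $(x,y)$ in $K^2$ is non-special and has $q\notin\{1,2\}$.

Suppose that $T(G;x,y)$ can be computed in time $2^{o(\sqrt n)}$ on simple planar graphs. Its value lies in $\mathcal O$ and can be mapped to $K$ efficiently. By Lemma 2(A), we can compute $\#(\varphi)$ modulo $p$ in time $2^{o(m)}$.

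Now let $\varphi$ be a 3-CNF on $N$ variables with at most one model, and let $\varepsilon>0$. The sparsification lemma [14] writes $\varphi$, in time $2^{\varepsilon N}N^{O(1)}$, as a disjunction of at most $2^{\varepsilon N}$ 3-CNFs with $O_\varepsilon(N)$ clauses each. Each of them has zero or one model, so its count modulo $p$ decides its satisfiability.

Hence Unique 3-SAT can be solved in time $2^{\varepsilon N+o(N)}$ for every $\varepsilon>0$. By the isolation theorem of Calabro, Impagliazzo, Kabanets, and Paturi [6], 3-SAT then has a randomized $O(2^{\varepsilon N})$ algorithm for every $\varepsilon>0$. This contradicts rETH. ∎

## VII. Related Work

The closest predecessors of Theorem 3 are the results of Annan [2] and Goodall [11] for prime fields. Guo, Huang, Lu, and Xia [12] classified weighted Boolean #CSP modulo an integer, also exploiting that gadget weights have finite order. Their setting overlaps with ours on the hyperbola $q=2$ over prime fields. Bulatov and Kazeminia [5] classified the counting of unweighted graph homomorphisms modulo a prime, which includes proper colorings.

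The encoding in Lemma 8 and the parity chain behind Lemma 9 come from Bannach et al. [3]. What is new in Lemma 9 is the link identity (4), which realizes the chain with Ising interactions. Curticapean [8] had earlier used a difference of two counts to remove negative weights for perfect matchings.

Tight exponential lower bounds for the complex Tutte plane on general graphs are due to Dell et al. [9], Curticapean [7], and Brand, Dell, and Roth [4]. Passing through modular counting and isolation is a known route to lower bounds under rETH. See Liu and Chen [19] for lower bounds on counting matchings and vertex covers in planar graphs.

The operators in Appendix B satisfy the Temperley–Lieb relations [21]. Density results for such operators underlie the hardness of approximating the Tutte and Jones polynomials [1], [17]. Those constructions approximate a desired gate. Lemma 11 is an exact polynomial identity in $q$, which is why it holds in every characteristic.

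## VIII. Discussion and Outlook

We classified the Tutte polynomial at every point of every finite field, for general and for planar graphs. Each hardness proof uses at most two evaluations and gadgets of constant size. This also determined, under rETH, the planar running time at every complex algebraic point, up to the constant in the exponent.

Two questions remain. First, our proof of Theorem 5 needs the randomized hypothesis, since it recovers a count only modulo one fixed prime. We do not know whether the same bound follows from the weaker counting hypothesis #ETH. Second, Theorem 3 and the Chinese remainder theorem settle all squarefree moduli, but not prime powers. A point that is easy modulo $p$ need not be easy modulo $p^2$. The subtraction in Lemma 9 makes sense over any commutative ring and may be a useful starting point there.

## Appendix

### A. Proof of the Weight Lemma

*Proof of Lemma 10.* Let $p$ be the characteristic of $K$. Let $W$ be the set of all $w\in K^*$ such that $1+w[ab]$ is a nonzero multiple of the signature of a series-parallel network of $w_0$-edges. Put $M=|W|+1\ge2$.

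Composing edges of weights $w$ and $w'$ in parallel and in series gives, respectively,

$$1+(w+w'+qww')[ab]\qquad\text{and}\qquad(1+w+w')+ww'[ab].$$

Therefore both of the sets

$$X=\{1\}\cup\{1+1/w: w\in W\},\qquad Y=\{1\}\cup\{1+qw:w\in W\}$$

are closed under multiplication. We have $x\in X$, $y\in Y$, and $|X|=M$. If $q\ne0$, then also $|Y|=M$.

The nonzero elements of $X$ form a subgroup of $K^*$. It is the group of $n'$-th roots of unity, where $n'\in\{M-1,M\}$ and $p\nmid n'$. For $q\ne0$, define $n$ from $Y$ in the same way.

**It suffices to show that $M$ is a power of $p$.** In that case $n'=M-1$, so $X$ is the set of roots of $t^M-t$. This is a subfield $F$, and $W=F^*$. If $q\neq0$, then likewise $Y=F$, and so $q\in F$.

This gives all required factors with $\alpha\ne0$. Since $q\in F\setminus\{1,2\}$, the field $F$ has at least three elements. For $\alpha=0$, pick $w\in F\setminus\{0,-1\}$ and compose the weights $w$ and $-1-w$ in series.

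**The case $q=0$.** By parallel composition, $W\cup\{0\}$ is an additive subgroup of $K$. Its order $M$ is a power of $p$.

**The case $q\ne0$.** The set $Y$ is the set of roots of $t^M-t^{M-n}$, and similarly for $X$. Substituting $t=1+s$ and dividing by $s$ gives

$$f(s):=\prod_{w\in W}(s-qw)=n+\sum_{k=1}^{M-1}\binom M{k+1}s^k,$$

$$g(s):=\prod_{w\in W}(s-1/w)=n'+\sum_{k=1}^{M-1}\binom M{k+1}s^k.$$

The product forms show that $s^{M-1}g(q/s)=g(0)f(s)=n'f(s)$. Comparing coefficients yields, in $K$,

$$q^{M-1}=nn',\qquad \binom M{k+1}q^k=n'\binom Mk\quad(1\le k\le M-2).\tag{7}$$

If $p\mid M$, then (7) shows inductively that $\binom Mk=0$ in $K$ for $1\le k\le M-1$. By Lucas' theorem, $M$ is a power of $p$.

Suppose instead that $p\nmid M$. Then (7) shows that these binomial coefficients are all nonzero in $K$, and

$$r_k:=\binom M{k+1}\Big/\binom Mk=n'q^{-k}\qquad(1\le k\le M-2).$$

If $M\geq4$, this gives $q=r_1/r_2\in\mathbb F_p^*$. If $p\ge5$, then $r_k=(M-k)/(k+1)$ for $k\le3$. Each of the following cases contradicts our assumptions.

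- **$M=2$.** Here $q=nn'$ with $n,n'\in\{1,2\}$. Either $q\in\{1,2\}$, or $X=Y=\{1,-1\}$ and $(x,y)=(-1,-1)$.
- **$M=3$.** Here $r_1=1$, so $q=n'$, and (7) gives $n=n'$. Either $q=2$, or $q=3$ and both $x$ and $y$ are primitive cube roots of unity. In the latter case, $x=y$ would give $3=(x-1)^2=-3x$, so $x=-1$, which is impossible. Thus $(x,y)=(j,j^2)$.
- **$M\ge4$ and $p\le3$.** Then $q\in\mathbb F_p^*\subseteq\{1,2\}$.
- **$M=4$ and $p\ge5$.** Here $r_1=3/2$ and $r_2=2/3$, so $q=9/4$ and $n'=qr_1=27/8$. As $n'\in\{3,4\}$, this forces $p=5$, and then $q=1$.
- **$M\ge5$ and $p\ge5$.** From $r_1r_3=r_2^2$ we get $9(M-1)(M-3)=8(M-2)^2$, that is, $(M-5)(M+1)=0$ in $K$. If $M=5$ in $K$, then $q=r_1/r_2=2$. If $M=-1$ in $K$, then $q=1$. ∎

### B. Proof of the Wire Lemma

*Proof of Lemma 11.* We build the wire from left to right and call its current right end $ab$. On $\mathcal P(\{c,d,a,b\})$, define three linear operators:

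- $L$ multiplies by $u_{ab}$;
- $S$ removes $a$ from its block and makes it a singleton;
- $R$ does the same for $b$.

Put $N=SR=RS$. Clearly $S^2=S$ and $R^2=R$.

Let $J=L+1$, which is multiplication by $[ab]$. Joining a singleton to a block and detaching it again changes nothing, so $SJS=S$ and $RJR=R$. If $a$ and $b$ share a block, detaching $b$ and joining it to $a$ again changes nothing, so $JRJ=J$. Together with (2), this gives

$$SLS=RLR=0,\qquad SL^2S=\kappa S,\qquad LRL=L+1-LR-RL-R.\tag{8}$$

Attaching $\Delta(a,a',b)$, forgetting $a$, and renaming $a'$ to $a$ acts as $(q-2)D$ by (5), where

$$D=SL+LS.$$

Likewise, extending the lower line by one edge acts as $1-\kappa R$. The wire therefore acts as

$$(q-2)^3\,D(1-\kappa R)D(1-\kappa R)D.$$

We compute the terms of this product from (8). First,

$$D^2=\kappa S+LSL,\qquad D^3=\kappa D.$$

Next, $SLRSL$ and $LSRLS$ vanish, since $R$ commutes with $S$ and $SLS=0$. Hence

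$$DRD=S(LRL)S+LNL=S-N+LNL.$$

Using $SD=SL$, $ND=NL$, and $NLD=\kappa N$, as well as the mirror images of these identities, we obtain

$$DRD\cdot D=SL-NL+\kappa LN,\qquad D\cdot DRD=LS-LN+\kappa NL.$$

Finally,

$$DRD\cdot R=N-N+LS(RLR)=0.$$

Combining these identities gives

$$\begin{aligned}D(1-\kappa R)D(1-\kappa R)D&=D^3-\kappa\,(DRD^2+D^2RD)+\kappa^2DRDRD\\&=\kappa D-\kappa\bigl(D+(\kappa-1)(NL+LN)\bigr)\\&=-\kappa(\kappa-1)(NL+LN).\end{aligned}$$

To read off the signature, apply the wire's operator to $[ca][db]$. This merely renames the left terminals of the wire to $c$ and $d$. We have $NL\,[ca][db]=u_{cd}$ and $LN\,[ca][db]=u_{ab}$. The signature is therefore

$$-(q-2)^3\kappa(\kappa-1)(u_{cd}+u_{ab})=-(q-1)(q-2)^4(u_{cd}+u_{ab}).\qquad∎$$
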